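\documentclass[amsfonts,amsmath]{revtex4}
\begin{document}
\title{Absence of Ionization and Exact Asymptotic Thresholds for the Planar Hydrogen Atom in Rotating and Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical planar hydrogen atom in a circularly polarized microwave field of frequency $\omega_f$ and a perpendicular magnetic field of cyclotron frequency $\omega_c\neq0$. We prove that every trajectory is bounded, for every microwave amplitude, unless $\omega_f=0$ or $\omega_f=\omega_c$. In these two cases, escaping trajectories exist at every nonzero amplitude. For $\omega_f>\omega_c>0$, we also find the exact asymptotics of the amplitude needed to carry an electron from the core to a large distance $r$ in unlimited time. For incommensurate frequencies it is $\omega_c(\omega_f-\omega_c)r/2$, and we determine as well the amplitude at which a distant invariant torus ceases to be a barrier.
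\end{abstract}
\maketitle

\section{Introduction}

The classical theory of microwave ionization is built on the break-up of invariant tori. Once the last torus has gone, the electron can diffuse away from the nucleus~\cite{casa87}, and the amplitude at which this happens is commonly estimated from the overlap of resonances~\cite{chir79}. Following the experiments of Fu {\it et al.}~\cite{fu90}, such estimates were made for circularly polarized (CP) fields by Howard~\cite{howa92} and by Sacha and Zakrzewski~\cite{sach97}.

The effect of a magnetic field perpendicular to the polarization plane (CP$\times B$) on these thresholds was investigated by Chandre, Farrelly, and Uzer~\cite{chan02}. They introduced this field to hold the electron in the plane of motion. Treating the eccentricity as a fixed parameter, they computed break-up thresholds numerically by resonance overlap and by renormalization, and concluded that the magnetic field raises the amplitude needed for ionization. Shchekinova, Chandre, and Uzer~\cite{shch06} later observed a similar stabilization with finite-time Lyapunov indicators. These computations do not decide whether an electron that has crossed the low-order resonances can go to infinity. In the regime $\omega_f>\omega_c>0$ of Ref.~\cite{chan02}, energy conservation does not decide it either, because every energy surface extends to infinite distance.

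In this article, we settle this question for the exact planar Hamiltonian. We show that $(i)$ the ionization threshold is infinite whenever $\omega_c\neq0$ and $\omega_f\neq0,\omega_c$, and that both excluded frequencies are true exceptions. We then obtain, with their exact constants, the asymptotics of two thresholds that remain finite: $(ii)$ the amplitude needed to reach a given large distance, and $(iii)$ the amplitude at which a given distant torus stops being a barrier. The three results are Eqs.~(\ref{eq:bound}), (\ref{eq:Fc}), and (\ref{eq:Ftorus}). To our knowledge they are new.

Several of the ideas have earlier sources. Invariant curves near infinity were used to bound forced oscillators by Morris~\cite{morr76} and by Dieckerhoff and Zehnder~\cite{diec87}. Our averaging step follows Ortega's treatment of nearly linear oscillators~\cite{orte99,orte01}. Castilho~\cite{cast01} and Asselle and Benedetti~\cite{asse20} trapped charged particles near level curves of an averaged Hamiltonian, and the latter authors derive the twist condition from the presence of critical points, as we do in Sec.~\ref{sec:rat}. Coulomb-free trajectories are the basis of the recollision picture~\cite{cork93,maug10}. The Coulomb term is known to remain important in strong fields even though it is formally small~\cite{berm15}, and collisions with a weak Coulomb center are known to generate chaos~\cite{bolo00,pinh06}. The task here is to control this term for all times, through arbitrarily many collisions.

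Section~\ref{sec:model} describes the Coulomb-free motion and constructs barriers around the orbits that hit the nucleus. Its main external tool is Moser's small twist theorem. The thresholds are derived in Sec.~\ref{sec:thr}, and Sec.~\ref{sec:concl} discusses their scope.

\section{Barriers to transport in CP$\times B$ fields}
\label{sec:model}

In atomic units and in the frame rotating with the microwave field, the system is governed by~\cite{chan02}
\begin{equation}
H=\frac{p_x^2+p_y^2}{2}-\frac{1}{\sqrt{x^2+y^2}}-\Omega(xp_y-yp_x)+Fx+\frac{\omega_c^2}{8}(x^2+y^2),
\label{eq:H}
\end{equation}
with $F\geq0$, $\omega_c\neq0$, and $\Omega=\omega_f-\omega_c/2$. We denote the value of $H$ by $E$. Trajectories are continued through collisions by the Levi-Civita regularization~\cite{levi20}: the electron leaves the nucleus, with the same energy, along the ray on which it arrived.

For given $\Omega$, only $\omega_c^2$ enters $H$, and the reflection $(y,p_y)\mapsto(-y,-p_y)$ reverses the sign of $\Omega$. We may therefore take $\omega_c>0$ and $\Omega\geq0$. We set
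\[
\alpha=\Omega+\frac{\omega_c}{2},\qquad \beta=\Omega-\frac{\omega_c}{2},\qquad \kappa=\frac{\beta}{\alpha}.
\]
In terms of the original frequencies, $\alpha\beta=\omega_f(\omega_f-\omega_c)$ in all cases. For $\omega_f>\omega_c>0$ we have simply $\alpha=\omega_f$ and $\beta=\omega_f-\omega_c$. The frequencies are fixed throughout.

We measure lengths in a large unit $\Lambda$, leave time unchanged, and write $z=x+iy$. The equation of motion and the energy become
\begin{eqnarray}
&&\ddot z+i(\alpha+\beta)\dot z-\alpha\beta z=-f-\varepsilon\frac{z}{|z|^3},\label{eq:mot}\\
&&h=\frac{|\dot z|^2}{2}-\frac{\alpha\beta}{2}|z|^2+fx-\frac{\varepsilon}{|z|},\label{eq:en}
\end{eqnarray}
where
\begin{equation}
f=F/\Lambda,\qquad h=E/\Lambda^2,\qquad \varepsilon=\Lambda^{-3}.
\label{eq:scal}
\end{equation}
Solutions with $\varepsilon=0$ will be called free orbits.

\subsection{The Coulomb-free part of Hamiltonian~(\ref{eq:H})}

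For $\beta\neq0$ we put $a=f/(\alpha\beta)$ and define complex variables $A$ and $B$ by
\[
z=a+A+B,\qquad i\dot z=\alpha A+\beta B .
\]
With $g=-\varepsilon z/|z|^3$, Eq.~(\ref{eq:mot}) reads
\[
\dot A=-i\alpha A+ig/\omega_c,\qquad \dot B=-i\beta B-ig/\omega_c .
\]
For $\omega_f>\omega_c>0$, $|A|$ is the distance of the guiding center from the nucleus and $|B|$ is the cyclotron radius. If we write
\[
A=\sqrt{2I_1/\omega_c}\;e^{-i\tau},\qquad B=\sqrt{2I/\omega_c}\;e^{i\theta},
\]
these are Hamilton's equations for the conjugate pairs $(I_1,\tau)$ and $(I,\theta)$, and Eq.~(\ref{eq:en}) takes the form
\begin{equation}
\alpha I_1-\beta I-\frac{\varepsilon}{|z|}=k,\qquad k=h-\frac{f^2}{2\alpha\beta}.
\label{eq:aa}
\end{equation}
The left-hand side is the Hamiltonian.

In the rest of this section $\beta>0$, so that $0<\kappa<1$. Let $Q$ be the free energy surface $\alpha I_1-\beta I=k$. On $Q$, the action $I$ ranges over $[I_0,\infty)$, with $I_0=\max(0,-k/\beta)$. Each $I>I_0$ labels a torus with frequencies $(\alpha,-\beta)$, while $I=I_0$ is a single circular orbit or an equilibrium. Both $|A|$ and $|B|$ increase with $I$, and $|A|/|B|\to\sqrt\kappa<1$. Hence
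\begin{equation}
|z|\geq|B|-|A|-a\to\infty\qquad\mbox{on $Q$ as }I\to\infty .
\label{eq:far}
\end{equation}

We shall also use the fact that {\em $|z|$ has no local maximum on $Q$}. Indeed, $Q$ is given by $|\dot z|^2=\alpha\beta|z-a|^2+2k$. Through any point $z$ there is a direction making an angle of at most $\pi/2$ with both $z$ and $z-a$. A small displacement in this direction strictly increases $|z|$ and $|z-a|$, and a small change of $\dot z$ then restores the energy.

\subsection{Collision orbits and the free excursion}

Let $h\geq0$ and $v=\sqrt{2h}$. A free orbit that passes through the nucleus has, at that moment, $|\dot z|=v$ and
\begin{equation}
A=\frac{i\dot z+f/\alpha}{\omega_c},\qquad B=-\frac{i\dot z+f/\beta}{\omega_c}.
\label{eq:coll}
\end{equation}
The actions of these collision orbits fill the interval $[I_-,I_+]$, where
\[
I_\pm=\frac{(f/\beta\pm v)^2}{2\omega_c}
\]
corresponds to $i\dot z=\pm v$. The orbits themselves are
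\[
\zeta(t)=fG(t)+\frac{i\dot\zeta(0)}{\omega_c}\left(e^{-i\alpha t}-e^{-i\beta t}\right),\qquad
G(t)=\frac{1}{\omega_c}\left[\frac{1-e^{-i\beta t}}{\beta}-\frac{1-e^{-i\alpha t}}{\alpha}\right].
\]
Maximizing $|\zeta(t)|$ over time and over the direction of $\dot\zeta(0)$ gives the free excursion
\begin{equation}
D(f,h)=\sup_{t\geq0}\left[f|G(t)|+\frac{2\sqrt{2h}}{\omega_c}\left|\sin\frac{\omega_ct}{2}\right|\,\right].
\label{eq:D}
\end{equation}
This function is continuous, homogeneous of degree one in $(f,\sqrt h)$, and positive except at $f=h=0$.

Since $a=(f/\beta-f/\alpha)/\omega_c$, the value of $a+|A|+|B|$ at $I=I_+$ is $2(v+f/\beta)/\omega_c$. This is an upper bound for $D$. If $\kappa$ is irrational, each free orbit is dense in its torus, and therefore
\begin{equation}
D(f,h)=\frac{2}{\omega_c}\left(\sqrt{2h}+\frac f\beta\right)\qquad(\kappa\mbox{ irrational}).
\label{eq:Dirr}
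\end{equation}

\subsection{Construction of the barriers}

We fix $(f_0,h_0)$ and consider any sequence of parameters $(f,h,\varepsilon)\to(f_0,h_0,0)$ with $\varepsilon>0$. In this subsection $Q$, $I_0$, $I_+$, and $D$ refer to $(f_0,h_0)$. The symbol $o(1)$ denotes a function that tends to zero along the sequence, uniformly together with each of its derivatives.

\subsubsection{Reduction and averaging}
\label{sec:avg}

Near a compact part of $Q$ on which $I>I_0$ and $z\neq0$, the implicit function theorem solves Eq.~(\ref{eq:aa}) uniquely for $I_1$. There $\dot\tau=\alpha+O(\varepsilon)$, so $\tau$ can serve as time. The motion of $(I,\theta)$ is then generated by $-I_1$, which is, up to a constant,
\begin{equation}
K=-\kappa I-\frac{\varepsilon}{\alpha}\left[V(I,\theta,\tau)+o(1)\right].
\label{eq:K}
\end{equation}
Here $V$ is the restriction of $1/|z|$ to $Q$. We denote by $U$ the time average of $V$ along free orbits.

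We use Moser's small twist theorem in the following form~\cite{mose62,orte99}. {\em There is an integer $\ell$ with the following property. Let $\sigma(s)$ be smooth on a compact interval, with $\sigma'\neq0$. Then there is $\eta>0$ such that, for all real $\vartheta$ and all $0<\varepsilon\leq1$, any embedding of the annulus of the form
\begin{equation}
(\varphi,s)\mapsto\left(\varphi+\vartheta+\varepsilon[\sigma(s)+g_1(\varphi,s)],\;s+\varepsilon g_2(\varphi,s)\right)
\label{eq:moser}
\end{equation}
has an invariant curve encircling the annulus, provided that $\Vert g_1\Vert_{C^\ell}+\Vert g_2\Vert_{C^\ell}<\eta$ and that every encircling curve meets its image.}

We apply it to a smooth Hamiltonian
\begin{equation}
\nu s+\varepsilon\left[W(s,\varphi,\tau)+o(1)\right]
\label{eq:gen}
\end{equation}
of period $T$ in $\tau$, defined near an annulus $s_1\leq s\leq s_2$. We make two assumptions:

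{\bf (1)} Either $\nu=0$, or $\nu T/2\pi$ is irrational.

{\bf (2)} The average of $W(s,\varphi+\nu\tau,\tau)$ over $\tau$ is a function $w(s)$ of $s$ alone, and $w''\neq0$ on $[s_1,s_2]$.

Under these assumptions, $W-w$ contains only Fourier modes on which $\nu\partial_\varphi+\partial_\tau$ is nonzero. Given $\eta'>0$, we choose a finite part $W_N$ of its Fourier series such that $\Vert W-w-W_N\Vert_{C^{\ell+2}}<\eta'$. The equation $(\nu\partial_\varphi+\partial_\tau)S=-W_N$ involves finitely many divisors, so it has a smooth solution without any Diophantine condition. The canonical transformation generated by $s'\varphi+\varepsilon S(s',\varphi,\tau)$ is $O(\varepsilon)$-close to the identity. Dropping primes, it changes Hamiltonian~(\ref{eq:gen}) into
\[
\nu s+\varepsilon\left[w(s)+(W-w-W_N)+o(1)\right].
\]
On a slightly smaller annulus, the time-$T$ map has the form~(\ref{eq:moser}) with $\vartheta=\nu T$ and $\sigma=Tw'$. The remainders satisfy $\Vert g_1\Vert_{C^\ell}+\Vert g_2\Vert_{C^\ell}\leq c\eta'+o(1)$, with $c$ independent of the truncation. The map is exact symplectic, so every encircling curve meets its image. We take $c\eta'<\eta/2$ and obtain an invariant curve far enough along the sequence.

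The solutions issued from this curve form an invariant torus that separates $s=s_1$ from $s=s_2$. Thus, {\em under assumptions (1) and (2), and far enough along the sequence, no solution crosses the annulus.} We call such an annulus, and the corresponding part of $Q$, a {\em wall}.

Our next aim is to show that, for $h_0\geq0$ and any $\delta>0$, there is a wall with the following property:

{\bf (P)} The wall separates $Q$ into an inner and an outer side. The inner side contains all points with $z=0$, and $|z|<D+\delta$ on the inner side and on the wall.

\subsubsection{Incommensurate frequencies}
\label{sec:irr}

For irrational $\kappa$, Hamiltonian~(\ref{eq:K}) has the form~(\ref{eq:gen}) with $\nu=-\kappa$, $T=2\pi$, and $w=-U/\alpha$, where $U(I)$ is the mean of $1/|z|$ over a torus. Let $I'\geq I_0$ be such that no torus with $I>I'$ meets the nucleus. On $(I',\infty)$ the function $U$ is real analytic and positive, and it tends to zero by Eq.~(\ref{eq:far}). It is therefore not affine, and the zeros of $U''$ are isolated. Consequently, {\em every open subinterval of $(I',\infty)$ contains a wall.}

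For $h_0\geq0$ we can take $I'=I_+$. The bound $a+|A|+|B|$ on $|z|$ increases continuously with $I$ and equals $D$ at $I_+$. A wall close enough to $I_+$ thus has property (P).

\subsubsection{Commensurate frequencies}
\label{sec:rat}

Now let $\kappa=n/m$ in lowest terms. This case includes the values $\Omega=1$, $\omega_c=0.3$ used in Ref.~\cite{chan02}, for which $\kappa=17/23$. All free orbits are periodic, and they are labeled by $I$ and by the resonant angle $\chi=m\theta+n\tau$. They form a topological plane $\Pi$, with polar coordinates $(I-I_0,\chi)$ and origin $O$. The collision orbits form a compact connected set ${\cal C}\subset\Pi$, the image of the circle $|\dot z|=v$ under Eq.~(\ref{eq:coll}).

The average $U$ now depends on both $I$ and $\chi$. It is finite and continuous outside ${\cal C}$, smooth outside ${\cal C}\cup\{O\}$, and it tends to zero at infinity. On ${\cal C}$ it is infinite, because $|\zeta(t)|\leq{\rm const}\,|t|$ near a collision at $t=0$. By Fatou's lemma, $U\to\infty$ as ${\cal C}$ is approached.

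The free orbits that reach $|z|\geq D+\delta$ form a closed set disjoint from ${\cal C}$, so $U$ is bounded on this set. By Sard's theorem we can choose a regular value $M$ of $U$ above this bound, and above $U(O)$ if $U(O)$ is finite. The set $\{U\geq M\}$ is a compact planar region bounded by finitely many smooth closed curves. Let $\gamma_M$ be the outer boundary of its component containing ${\cal C}$.

We transport $\gamma_M$ by the vector field $\nabla U/|\nabla U|^2$, the gradient being taken in the coordinates $(I,\chi)$. This gives regular closed level curves $\gamma_u\subset\{U=u\}$ for $u$ in a maximal interval $[M,M^*)$. They all enclose ${\cal C}$, since the deformation never meets ${\cal C}$. Let $P(u)$ be the period of $\gamma_u$ under the Hamiltonian flow of $U$ in the variables $(I,\chi)$. We claim that $P$ is not constant.

If $M^*=\infty$, the area swept by the curves is $\int_M^\infty P(u)\,du$. This area is finite because $\{U\geq M\}$ is compact, so $P$ is not constant.

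If $M^*<\infty$, the curves stay in the compact set $\{M\leq U\leq M^*\}$, which avoids ${\cal C}$ and $O$. If $|\nabla U|$ were bounded away from zero on them, the deformation could be continued beyond $M^*$. Hence they pass arbitrarily close to a critical point of $U$. Each of them must leave a fixed small disk around this point, since it encloses ${\cal C}$. The time needed to do so diverges as the starting point approaches the equilibrium, so $P$ is unbounded. This proves the claim.

We can thus choose $u_1<u_2$ with $P'\neq0$ on $[u_1,u_2]$. Let $\Sigma$ be the annulus between $\gamma_{u_1}$ and $\gamma_{u_2}$. In terms of the angle $\theta'=\theta+\kappa\tau$, Hamiltonian~(\ref{eq:K}) becomes
\[
-\frac{\varepsilon}{\alpha}\left[V(I,\theta'-\kappa\tau,\tau)+o(1)\right].
\]
It has period $2\pi m$ in $\tau$, and the average of $V$ is $U$ evaluated at $\chi=m\theta'$. The preimage of $\Sigma$ in the $(I,\theta')$ cylinder consists of finitely many annuli. On each of them we introduce the action-angle variables $(s,\varphi)$ of $U$. We obtain the form~(\ref{eq:gen}) with $\nu=0$, and $w'$ is a nonzero constant multiple of $1/P$, so that $w''\neq0$. A path crossing $\Sigma$ lifts to a path crossing one of these annuli. Hence $\Sigma$ is a wall.

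The inner side of $\Sigma$ contains ${\cal C}$. The inner side and the wall together form a compact part of $Q$. Since $|z|$ has no local maximum on $Q$, its maximum over this part is attained on the boundary. There $U\geq M$, and so $|z|<D+\delta$. This is property (P).

\subsubsection{Confinement}
\label{sec:conf}

Let $h_0\geq0$, and take a wall with property (P). By compactness there is $d\in(0,\delta)$ such that $Q\cap\{|z|\leq d\}$ lies on its inner side. Neither the wall nor $d$ depends on the sequence of parameters.

Suppose that, along some sequence, there are trajectories joining $|z|\leq d$ to $|z|\geq D+\delta$. Each contains an arc that runs between $|z|=d$ and $|z|=D+\delta$ and stays between these two circles. These arcs are free of collisions. By Eqs.~(\ref{eq:en}) and (\ref{eq:aa}) they are uniformly bounded in the variables $(A,B)$, and they approach $Q$ uniformly.

We project the arcs to the $I$ axis if $\kappa$ is irrational, and to $\Pi$ by means of $(I,\chi)$ if $\kappa$ is rational. In the second case we first collapse to a point a small disk around $O$ that does not meet the wall. Near $Q$ and outside this disk both $A$ and $B$ are nonzero, so the projection is well defined and continuous. Far enough along the sequence, one end of the arc projects to the inner side and the other to the outer side. A part of the arc therefore crosses the wall. This part is a solution of Hamiltonian~(\ref{eq:K}), which contradicts Sec.~\ref{sec:avg}. We have proved the following statement.

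{\em Confinement: Let $\beta>0$, $f_0\geq0$, $h_0\geq0$, and $\delta>0$. There is $d>0$ such that, for $(f,h,\varepsilon)$ close enough to $(f_0,h_0,0)$ with $\varepsilon>0$, every trajectory of energy $h$ that enters $|z|\leq d$ satisfies $|z(t)|<D(f_0,h_0)+\delta$ for all $t$.}

\section{Derivation of the thresholds}
\label{sec:thr}

\subsection{Threshold to ionization}

For $\beta>0$ we apply the confinement statement with $f_0=h_0=0$ and $\delta=1$, so that $D=0$. Given a trajectory of Hamiltonian~(\ref{eq:H}), we choose the unit of length $\Lambda=C(1+F+|E|^{1/2}+|z(0)|)$, with $z(0)$ in atomic units and $C\geq1$. Then $f$, $|h|$, $\varepsilon$, and the scaled initial distance are all at most $1/C$. If $C$ is large enough, the scaled trajectory never reaches $|z|=1$. In atomic units,
\begin{equation}
\sup_t|z(t)|\leq C\left(1+F+|E|^{1/2}+|z(0)|\right),
\label{eq:bound}
\end{equation}
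where $C$ depends only on $\omega_f$ and $\omega_c$.

For $\beta<0$ the same bound is elementary. Energy conservation gives $\alpha|\beta||z|^2/2-F|z|\leq E+1$ whenever $|z|\geq1$.

It remains to consider $\beta=0$ with $F>0$. We set $\Lambda=1$ and $q=\dot z-iF/\omega_c$, so that Eq.~(\ref{eq:mot}) becomes $\dot q=-i\omega_cq-z/|z|^3$. Integrating twice gives
\[
y(t)\geq Y+\frac{Ft}{\omega_c}-\frac{2}{\omega_c}\int_0^t\frac{dt'}{|z(t')|^2},\qquad Y=y(0)-\frac{2|q(0)|}{\omega_c}.
\]
Suppose that $Y>\sqrt{8/F}$. As long as $y(t')\geq Y/2+Ft'/\omega_c$, the integral term is at most $4/(FY)<Y/2$. By continuity, the inequality $y(t)\geq Y/2+Ft/\omega_c$ then holds for all $t\geq0$. This is the usual drift in crossed fields. It occurs on an open set of initial conditions, which meets every energy surface because $x(0)$ is arbitrary.

In summary, {\em if $\omega_c\neq0$ and $\omega_f\neq0,\omega_c$, every trajectory of Hamiltonian~(\ref{eq:H}) obeys Eq.~(\ref{eq:bound}), whatever the amplitude and the energy. If $\omega_f=0$ or $\omega_f=\omega_c$, escaping trajectories exist for every $F>0$ and every energy.} The first statement covers all initial conditions, so it does not depend on how the field was turned on.

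\subsection{Threshold for reaching a given distance}

We return to $\beta>0$ and fix a core radius $r_0>0$ in atomic units. Let $R(F,E)$ be the supremum of $|z(t)|$ over all $t\geq0$ and over all trajectories of Hamiltonian~(\ref{eq:H}) with energy $E$ and $|z(0)|\leq r_0$. We write $E_+=\max(E,0)$.

Consider a sequence with $E\geq-Fr_0$ and $\Lambda=F+\sqrt{E_+}\to\infty$. After passing to a subsequence, the scaled parameters~(\ref{eq:scal}) converge to $(f_0,h_0,0)$, with $h_0\geq0$ and $f_0+\sqrt{h_0}=1$. The scaled core radius $d_0=r_0/\Lambda$ tends to zero. The confinement statement therefore gives
\[
\limsup R/\Lambda\leq D(f_0,h_0).
\]

For the opposite inequality, let $0<\delta<D(f_0,h_0)$. We choose a collision orbit $\zeta$ for $(f_0,h_0)$, and a time $t_*>0$, such that $|\zeta(t_*)|>D(f_0,h_0)-\delta$. By moving the origin of time to the last collision before $t_*$, we may assume that $\zeta\neq0$ on $(0,t_*]$. Let $\xi$ be the unit vector along $\dot\zeta(0)$ if $h_0>0$, and let $\xi=-1$ if $h_0=0$. We launch a true trajectory of energy $h$ from $z(0)=d_0\xi$ with velocity $v_0\xi$, where $v_0\geq0$ and
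\[
\frac{v_0^2}{2}=h+\frac{\alpha\beta}{2}d_0^2-fd_0\,{\rm Re}\,\xi+\frac{\varepsilon}{d_0}.
\]
The right-hand side tends to $h_0$. It is positive also when $h_0=0$, because $h\geq-fd_0$.

As long as $|z|\geq d_0/2$, the Coulomb force is at most $4\varepsilon/d_0^2=4/(r_0^2\Lambda)$, which tends to zero. On the initial part of $[0,t_*]$ where this holds, Eq.~(\ref{eq:mot}) shows that $z-\zeta\to0$ uniformly, with its first two derivatives. We check that this part is the whole interval. On a short fixed interval $[0,t_1]$, the function ${\rm Re}(\bar\xi\zeta)$ has a positive first derivative if $h_0>0$. It has a positive second derivative if $h_0=0$, since then $\ddot\zeta(0)=-f_0=-1$. The same is eventually true of ${\rm Re}(\bar\xi z)$, and so $|z|\geq d_0$ on $[0,t_1]$. On $[t_1,t_*]$, $|\zeta|$ is bounded away from zero. Hence $z(t_*)\to\zeta(t_*)$, and $\liminf R/\Lambda\geq D(f_0,h_0)-\delta$.

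The function $D$ is continuous, homogeneous, and positive at $(f_0,h_0)$, and the argument applies to a subsequence of any sequence. We conclude that
\begin{equation}
\frac{R(F,E)}{D(F,E_+)}\to1\qquad\mbox{as }F+E_+\to\infty\mbox{ with }E\geq-Fr_0 .
\label{eq:R}
\end{equation}
Thus {\em an unlimited number of rescatterings takes the electron no farther, to leading order, than the best single free flight from the nucleus.}

The threshold for reaching the distance $r$ is $F_c(r,E)=\inf\{F:R(F,E)\geq r\}$. For fixed $E$, Eq.~(\ref{eq:bound}) shows that it diverges with $r$. Equations~(\ref{eq:D}) and (\ref{eq:R}) then give
\begin{equation}
\lim_{r\to\infty}\frac{F_c(r,E)}{r}=\frac{1}{\sup_t|G(t)|}.
\label{eq:Fc}
\end{equation}
The limit depends on neither $E$ nor $r_0$. For $\omega_f>\omega_c>0$ and irrational $\omega_f/\omega_c$, Eq.~(\ref{eq:Dirr}) turns this into
\[
F_c(r,E)\sim\frac12\,\omega_c(\omega_f-\omega_c)\,r .
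\]
For a rational ratio, the limit~(\ref{eq:Fc}) lies between $\omega_c(\omega_f-\omega_c)/2$ and $\omega_f(\omega_f-\omega_c)/2$, the second bound coming from $t=\pi/\beta$. In the units $\Omega=1$ of Ref.~\cite{chan02}, the incommensurate coefficient is $\omega_c(2-\omega_c)/4$. It increases with the magnetic field up to $\omega_c=1$, and then falls to zero at the cyclotron resonance.

\subsection{Chaos threshold of a distant torus}

We finally consider the analog, at large distance, of the critical function computed in Ref.~\cite{chan02}. As in that work, the chaos threshold means the amplitude at which a barrier to transport is lost. Let $\beta>0$, let $\kappa$ be irrational, and consider the free torus $|A|=\rho_1$, $|B|=\rho_2$, with $\kappa\rho_2<\rho_1<\rho_2$. By Eq.~(\ref{eq:coll}), this range of ratios is that of the outermost collision tori $I=I_+$ with $f,h>0$. The torus has action $I_T=\omega_c\rho_2^2/2$. For each fixed $f$ we take $h$ to be its free energy, and we let $\varepsilon\to0$.

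Suppose first that $f<\alpha\beta(\rho_2-\rho_1)$, that is, $\rho_2-\rho_1>a$. On $Q$ we have $|A|^2=\kappa|B|^2+{\rm const}$. As $I$ increases from $I_T$, the ratio $|A|/|B|$ moves monotonically from $\rho_1/\rho_2$ to $\sqrt\kappa$, so it stays above $\kappa$. It follows that $d|A|/d|B|=\kappa|B|/|A|<1$, and $|B|-|A|$ stays above $a$. No torus with $I\geq I_T$ meets the nucleus. By Sec.~\ref{sec:irr}, for any $\delta>0$ and all small $\varepsilon$, the full system has an invariant torus in $I_T<I<I_T+\delta$.

Suppose next that $\alpha\beta(\rho_2-\rho_1)<f<\alpha\beta(\rho_2+\rho_1)$. Then $a$, $\rho_1$, and $\rho_2$ are the sides of a nondegenerate triangle, so the torus contains a point with $z=0$ at which $B$ is not real. Equation~(\ref{eq:coll}) implies that $v>0$ and $I_-<I_T<I_+$.

We follow the true trajectory of energy $h$ that hits the nucleus along the negative $y$ axis. In polar coordinates $z=\varrho e^{i\psi}$, Eqs.~(\ref{eq:mot}) and (\ref{eq:en}) give
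\[
\frac{d}{dt}\left[\varrho^2(\dot\psi+\Omega)\right]=f\varrho\sin\psi,\qquad
\dot\varrho^2=v^2+\frac{2\varepsilon}{\varrho}+\alpha\beta\varrho^2-2f\varrho\cos\psi-\varrho^2\dot\psi^2 .
\]
The angular momentum $\varrho^2(\dot\psi+\Omega)$ vanishes at the collision, where $|\dot\varrho|$ is infinite. As long as $|\dot\varrho|\geq v/2$, the first equation gives $|\dot\psi|\leq\Omega+f/v$. The second then gives $\dot\varrho^2=v^2+2\varepsilon/\varrho+O(\varrho)$. Both estimates therefore persist, before and after the collision, up to a radius independent of $\varepsilon$.

At a small radius $\varrho$, the velocity is consequently $iv$ on the way in and $-iv$ on the way out, with errors $O(\varrho+\varepsilon/\varrho)$. The corresponding actions are $I_-$ and $I_+$, with errors of the same order. We fix $\varrho$ small and let $\varepsilon\to0$, so that both actions are measured where the Coulomb term is negligible. A single encounter then takes the electron from near $I_-$ to near $I_+$, across a fixed neighborhood of $I_T$. By continuity of the regularized flow, nearby trajectories do the same.

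In atomic units, with radii $R_1=\Lambda\rho_1$ and $R_2=\Lambda\rho_2$, the transition thus takes place as $\Lambda\to\infty$ at
\begin{equation}
F_c^{\rm torus}\sim\omega_f(\omega_f-\omega_c)(R_2-R_1).
\label{eq:Ftorus}
\end{equation}
{\em Below this amplitude there are invariant tori arbitrarily close to the given one, on the scale $\Lambda$. Above it, and up to $\omega_f(\omega_f-\omega_c)(R_2+R_1)$, trajectories cross its action in one encounter with the nucleus.}

\section{Conclusion}
\label{sec:concl}

An arbitrarily weak magnetic field suppresses classical ionization in the polarization plane at all microwave amplitudes, except for a static field and at the cyclotron resonance. The finite thresholds of Ref.~\cite{chan02} should therefore be read as thresholds for transport between low-order resonances, beyond which other barriers always remain. At large distance, the thresholds for transport are given by Eqs.~(\ref{eq:Fc}) and (\ref{eq:Ftorus}). These formulas are asymptotic at fixed frequencies, and we have not estimated their rate of convergence or the constant in Eq.~(\ref{eq:bound}). The proofs rely on having two degrees of freedom. They do not cover elliptic polarization, or the three-dimensional atom, in which the electron can leave along the magnetic field.

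\begin{thebibliography}{99}
\bibitem{casa87} G. Casati, B. V. Chirikov, D. L. Shepelyansky, and I. Guarneri, Phys. Rep. {\bf 154}, 77 (1987).
\bibitem{chir79} B. V. Chirikov, Phys. Rep. {\bf 52}, 263 (1979).
\bibitem{fu90} P. Fu, T. J. Scholz, J. M. Hettema, and T. F. Gallagher, Phys. Rev. Lett. {\bf 64}, 511 (1990).
\bibitem{howa92} J. E. Howard, Phys. Rev. A {\bf 46}, 364 (1992).
\bibitem{sach97} K. Sacha and J. Zakrzewski, Phys. Rev. A {\bf 55}, 568 (1997).
\bibitem{chan02} C. Chandre, D. Farrelly, and T. Uzer, Phys. Rev. A {\bf 65}, 053402 (2002); arXiv:nlin/0204033.
\bibitem{shch06} E. Shchekinova, C. Chandre, and T. Uzer, Phys. Rev. A {\bf 74}, 043417 (2006); arXiv:nlin/0608056.
\bibitem{morr76} G. R. Morris, Bull. Austral. Math. Soc. {\bf 14}, 71 (1976).
\bibitem{diec87} R. Dieckerhoff and E. Zehnder, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 14}, 79 (1987).
\bibitem{orte99} R. Ortega, Proc. London Math. Soc. {\bf 79}, 381 (1999).
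\bibitem{orte01} R. Ortega, Adv. Nonlinear Stud. {\bf 1}, 14 (2001).
\bibitem{cast01} C. Castilho, J. Differential Equations {\bf 171}, 110 (2001); arXiv:math-ph/9908010.
\bibitem{asse20} L. Asselle and G. Benedetti, arXiv:2003.09141.
\bibitem{cork93} P. B. Corkum, Phys. Rev. Lett. {\bf 71}, 1994 (1993).
\bibitem{maug10} F. Mauger, C. Chandre, and T. Uzer, Phys. Rev. Lett. {\bf 105}, 083002 (2010); arXiv:1002.2903.
\bibitem{berm15} S. A. Berman, C. Chandre, and T. Uzer, arXiv:1506.00805.
\bibitem{bolo00} S. V. Bolotin and R. S. MacKay, Celest. Mech. Dyn. Astron. {\bf 77}, 49 (2000).
\bibitem{pinh06} D. Pinheiro and R. S. MacKay, Nonlinearity {\bf 19}, 1713 (2006).
\bibitem{levi20} T. Levi-Civita, Acta Math. {\bf 42}, 99 (1920).
\bibitem{mose62} J. Moser, Nachr. Akad. Wiss. G\"ottingen, Math.-Phys. Kl. II, 1 (1962).
\end{thebibliography}

\end{document}
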